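\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\coeq}{\mathsf{coeq}}
\newcommand{\pb}{\mathsf{pb}}
\newcommand{\po}{\mathsf{po}}
\newcommand{\id}{\mathit{id}}
\newcommand{\hgt}{\mathsf{hgt}}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\lr}{\leftrightarrow}

\title{On the word problem for categories\\ with finite limits and colimits,\\
and the cost of guarded communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The word problem for finite limits and colimits}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The word problem for categories with finite limits and finite colimits asks
whether two arrows, built from generating arrows by universal properties alone,
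are equal in every such category. It is the categorical form of Whitman's
problem for free lattices. A polynomial algorithm is known when the limits are
products and the colimits are sums.

We settle the general case. Over a finite graph of generators the problem is
\PSPACE-complete if the graph is acyclic, even if it is empty, and undecidable
if the graph has a cycle. We also classify all the fragments obtained by
choosing among terminal objects, products, equalizers, pullbacks and their
duals. When the graph is part of the input, each fragment is polynomial or
undecidable, with one exception: pullbacks with pushouts give a
\PSPACE-complete problem.

Both the upper and the lower bounds come from softness, which turns equality of
arrows into connectivity in a graph. For sums and products this connectivity is
easy to control. With equalizers and coequalizers alone it can simulate any
computation, because the domain and the codomain of an arrow can exchange
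signals.

\vskip 2pt
{\bf Keywords.} Free bicomplete categories, word problem, softness, Whitman's
theorem, undecidability.
\end{abstract}

\section*{Introduction}

We determine the complexity of equality between parallel arrows in the free
category with finite limits and finite colimits on a finite graph. One is given
some objects and arrows, subject to no equations. From them one builds further
objects by products, equalizers, pushouts and so on, and further arrows by the
universal properties. The question is whether a given diagram of such arrows
commutes in every category where it makes sense.

For partial orders, the corresponding question is the word problem for free
lattices, solved by Whitman \cite{whitman}. Joyal \cite{joyal} lifted the
structural half of Whitman's theory to categories with all limits and colimits.
The algorithmic half has, as far as we know, been carried out only for discrete
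diagrams. Cockett and Seely \cite{CS01} proved that equality is decidable for
finite sums and products. Cockett and Santocanale \cite{CS09} gave a polynomial
algorithm which handles the units, and Heijltjes \cite{heijltjes} then found
canonical proof nets. For general finite diagrams we know of no earlier bound,
and the lack of a concrete description of the free bicompletion is recorded in
\cite{nlab}.

Lower bounds are known for other free structures. The word problem is
\PSPACE-complete for $*$-autonomous categories \cite{HH}. It is undecidable for
free locally cartesian closed categories \cite{CCD}, and can be so when adjoints
are freely added to a category \cite{DPP}. These results rely on tensor
products, function spaces or adjoints, none of which is available here.

Our method is that of \cite{CS09}. There, Joyal's property of \emph{softness} is
read as saying that two arrows from a product to a sum are equal when a zigzag
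of elementary steps joins them. The zigzags are then brought under control:
unless the arrows factor through a unit, a zigzag can only \emph{bounce} within
one span of homsets, and there two steps always suffice. The first half of this
analysis extends to all finite diagrams and gives our upper bounds. The second
half fails, and it fails in a way that can be programmed. For a first example,
let $\lambda : x \to x$ be a generating arrow and form the coequalizer
$$
\xymatrix@C+14pt{x\times x \ar@<0.25em>[r]^{\lambda\times\id}
\ar@<-0.25em>[r]_{\id\times\lambda} & x\times x \ar[r] & Q\,.}
$$
An arrow $x \to x\times x$ is a pair of counters, and a step in $\hom(x,Q)$
moves a token from one counter to the other. A few more coequalizers give a
register machine.

It is more surprising that undecidability needs neither products nor sums.
Following \cite{CS09}, think of an arrow $X \to A$ as a process which
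communicates with $X$ on one side and with $A$ on the other. When only
equalizers and coequalizers are used, our processes are single words in the
generators. An equalizer in $X$ allows the beginning of the word to be
rewritten, and a coequalizer in $A$ allows its end to be rewritten. So far the
two ends work independently. However, a coequalizer nested inside $X$ acts as a
\emph{guard}, and softness lets this guard read the far end of the word. Each
end can thus wait for a signal from the other, and a handshake turns the word
into a queue.

It follows that the polynomial algorithm for sums and products extends to none
of the larger fragments we consider, unless $\mathrm{P}=\PSPACE$. Over a single
loop, the arrows of the free finitely bicomplete category have no computable
canonical forms at all.

Section \ref{sec:terms} constructs the free categories and states the two main
theorems. Section \ref{sec:softness} proves the finite form of Joyal's theorem
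and describes the zigzags. Section \ref{sec:registers} gives the lower bounds
which use products, and Section \ref{sec:bouncing} those which use guards.
Section \ref{sec:dp} gives the decision procedure and completes the
classification.

\section{The construction of free bicomplete categories}
\label{sec:terms}

\subsection{Objects and terms}

We write composition in diagrammatic order, as $f;g$, and paths in a graph by
juxtaposition. A \emph{shape} is a finite directed graph. A diagram $D$ of that
shape has an object $D_i$ for each vertex $i$ and an arrow
$D_e : D_i \to D_{i'}$ for each edge $e : i \to i'$. A category is
\emph{finitely bicomplete} if each such diagram has a chosen limit and a chosen
colimit.

This notion is essentially algebraic, so a finite graph $G$ generates a free
finitely bicomplete category $\Lambda(G)$. Every interpretation of $G$ in a
finitely bicomplete category extends uniquely to a functor on $\Lambda(G)$ which
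preserves the choices. The vertices of $G$ are the \emph{generators}, and every
object of $\Lambda(G)$ arises from them by finitely many limits and colimits.

An \emph{object term} is a generator, or $\lim D$, or $\colim D$, where the
vertices of $D$ carry object terms and its edges carry arrow terms. The
\emph{arrow terms} are given in Figure \ref{fig:terms}. A term is \emph{well
formed} if its types match and its side conditions hold in $\Lambda(G)$. Terms
are written as trees, without sharing, and a cut records its middle object.

\begin{figure}[h]
\centering
$$
\begin{array}{|@{\quad}l@{\qquad}l@{\quad}|}
\hline
&\\[-6pt]
u : x \to y & \text{for a path $u$ from $x$ to $y$ in $G$}\\
\id : X \to X & \\
s;t : X \to A & \text{for } s : X \to Y,\ t : Y \to A \quad\text{(cut)}\\[4pt]
\pi_i(t) : \lim D \to A & \text{for } t : D_i \to A\\
\langle t_j\rangle_j : X \to \lim E & \text{for } t_j : X \to E_j
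  \text{ with } t_j;E_e = t_{j'} \text{ for all } e : j \to j'\\[4pt]
\sigma_j(t) : X \to \colim E & \text{for } t : X \to E_j\\
\{t_i\}_i : \colim D \to A & \text{for } t_i : D_i \to A
  \text{ with } D_e;t_{i'} = t_i \text{ for all } e : i \to i'\\[4pt]
\hline
\end{array}
$$
\caption{The arrow terms of $\Lambda(G)$}
\label{fig:terms}
\end{figure}

The \emph{skeleton} of an object term $X$ is the tree obtained by forgetting the
edges of its diagrams, and $|X|$ is its number of nodes. A term is
\emph{cut-free} if it contains neither cuts nor $\id$. Cut elimination works as
it does for sums and products \cite{CS01}.

\begin{proposition}
\label{prop:cut}
A cut-free term $X \to A$ has at most $|X|\cdot|A|$ nodes, a path counting as
one node. If $X$, $A$ and $t : X \to A$ have total length $n$, then in
polynomial time one can compute a cut-free term equal to $t$, whose paths have
length at most $n$.
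\end{proposition}
\begin{proof}
The size bound is an induction on the term. Identities expand as
$\langle \pi_i(\id)\rangle_i$, as $\{\sigma_j(\id)\}_j$, or as an empty path.
Cuts are removed innermost first, by concatenating paths and by the equalities
\begin{align*}
s;\langle t_j\rangle_j &= \langle s;t_j\rangle_j\,, &
\pi_i(s);t &= \pi_i(s;t)\,, &
\langle s_k\rangle_k;\pi_k(t) &= s_k;t\,,\\
\{s_i\}_i;t &= \{s_i;t\}_i\,, &
s;\sigma_j(t) &= \sigma_j(s;t)\,, &
\sigma_k(s);\{t_k\}_k &= s;t_k\,.
\end{align*}
One of these steps applies to any cut between cut-free terms. Each step either
outputs a node or descends in the skeleton of the middle object, so one cut is
removed in polynomial time. The result again obeys the size bound, and each of
its paths is a path of $s$ followed by a path of $t$. \qed
\end{proof}

\subsection{The word problem}

An instance of the \emph{word problem} consists of object terms $X,A$ and arrow
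terms $s,t : X \to A$. It asks whether these are well formed and $s=t$ in
$\Lambda(G)$. Checking the side conditions, innermost first, takes polynomially
many equality tests between well-formed terms. So we may suppose that all the
terms we are given are well formed.

A \emph{doctrine} is a subset $\Phi$ of
$$\{\,1,\ \times,\ \eq,\ \pb,\ 0,\ +,\ \coeq,\ \po\,\}\,,$$
where the symbols stand for the terminal object, binary products, equalizers,
pullbacks, and their duals. A \emph{$\Phi$-term} uses only the constructions in
$\Phi$. The word problem for $\Phi$ is the restriction to $\Phi$-terms. The
following standard argument shows that this is also the word problem of the free
category with only these limits and colimits.

\begin{lemma}
\label{lem:conservative}
Two $\Phi$-terms are equal in $\Lambda(G)$ if and only if they are equal under
every interpretation of $G$ in a category having the limits and colimits in
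$\Phi$.
\end{lemma}
\begin{proof}
One direction holds because $\Lambda(G)$ is such a category. Conversely, let
$\mathbb C$ be one, which we may take to be small. The presheaves on $\mathbb C$
which send the colimits in $\Phi$ to limits form a reflective subcategory
$\widehat{\mathbb C}$ of all presheaves \cite[Chapter 6]{kelly}. It is
bicomplete, and the Yoneda embedding $\mathbb C \to \widehat{\mathbb C}$ is full
and faithful and preserves the constructions in $\Phi$. The interpretation
extends to a functor $\Lambda(G) \to \widehat{\mathbb C}$. By induction, a
well-formed $\Phi$-term has a value in $\mathbb C$, and the two functors send
its two values to the same arrow, up to canonical isomorphisms of the objects.
Faithfulness gives the result. \qed
\end{proof}

We can now state our results. By $\Sigma^0_1$-complete we mean complete among
the recursively enumerable sets, and so undecidable.

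\begin{theorem}
\label{thm:graphs}
Fix a finite graph $G$. The word problem for $\Lambda(G)$ is \PSPACE-complete if
$G$ is acyclic, and $\Sigma^0_1$-complete if $G$ has a directed cycle.
\end{theorem}

\begin{theorem}
\label{thm:doctrines}
Let $\Phi$ be a doctrine, and let the graph be part of the input.
\begin{enumerate}
\item If $\Phi$ is contained in $\{1,\times,0,+\}$, in
  $\{1,\times,\eq,\pb,0\}$, or in $\{0,+,\coeq,\po,1\}$, then its word problem
  is decidable in polynomial time.
\item If $\Phi=\{\pb,\po\}$, then its word problem is \PSPACE-complete.
\item Otherwise its word problem is $\Sigma^0_1$-complete, already over some
  fixed graph.
\end{enumerate}
In cases 2 and 3, the restriction to acyclic graphs is \PSPACE-complete.
\end{theorem}

Case 1 is essentially known, and is included to complete the classification.

\section{Softness and its zigzags}
\label{sec:softness}

The next theorem is Joyal's, who states it for all small limits and colimits. We
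include a proof of the finite form which we need. It uses the gluing method of
Freyd and Lafont \cite{lafont}.

\begin{theorem}[See \cite{joyal}]
\label{thm:joyal}
In $\Lambda(G)$, for generators $x,a$ and diagrams $D,E$:
\begin{enumerate}
\item $\hom(x,a)$ is the set of paths from $x$ to $a$;
\item $\hom(x,\colim E)=\colim_j\hom(x,E_j)$ and
  $\hom(\lim D,a)=\colim_i\hom(D_i,a)$;
\item (softness) the following square is a pushout:
$$
\xymatrix{
\colim_{i,j}\hom(D_i,E_j) \ar[r]\ar[d] & \colim_j\hom(\lim D,E_j)\ar[d]\\
\colim_i\hom(D_i,\colim E) \ar[r] & \hom(\lim D,\colim E)\,.}
$$
\end{enumerate}
\end{theorem}
\begin{proof}
Let $X$ be $x$ or $\lim D$, and put $R=\hom(X,-)$. Let $F$ be the empty functor
in the first case and $\colim_i\hom(D_i,-)$ in the second. There is a canonical
map $F \to R$. Consider the category of pairs $(A,S)$, where $A$ is an object of
$\Lambda(G)$ and $S$ is a set with a factorization $F(A) \to S \to R(A)$ of this
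map. Its arrows are the pairs of an arrow and a function which commute with the
factorizations.

This category is finitely bicomplete. As $R$ preserves limits, a diagram
$(E_j,S_j)$ has limit $(\lim E,\lim_j S_j)$. Its colimit is $\colim E$ together
with the pushout of
\begin{equation}
\label{eq:glue}
F(\colim E) \longleftarrow \colim\nolimits_j F(E_j) \longrightarrow
\colim\nolimits_j S_j\,.
\end{equation}
The projection to $\Lambda(G)$ preserves these choices. Lift each generator $a$
to $(a,S(a))$, where $S(a)$ is the set of paths from $x$ to $a$ in the first
case, and $F(a)$ in the second. Lift the edges of $G$ by composition. By
freeness this extends to a section $A \mapsto (A,S(A))$. We obtain a functor $S$
which preserves limits and satisfies \eqref{eq:glue}, with natural maps
$F \to S \xrightarrow{\varepsilon} R$.

There is an element $b \in S(X)$ with $\varepsilon(b)=\id$. In the first case it
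is the empty path. In the second, it is the compatible family formed by the
images in $S(D_i)$ of the identities in $F(D_i)$. By the Yoneda lemma, $b$ gives
$\eta : R \to S$ such that $\eta;\varepsilon$ is the identity, and $\eta$
commutes with the maps from $F$.

So $\theta=\varepsilon;\eta$ is an endomorphism of $S$ which fixes $b$ and the
image of $F$. It is therefore the identity at every generator. If it is the
identity at each $E_j$, then it is the identity at $\lim E$, as $S$ preserves
limits. It is also the identity at $\colim E$, since the images of $F(\colim E)$
and of the $S(E_j)$ cover the pushout. Hence $S \cong R$. The three statements
are now the descriptions of $S$ at generators and at colimits. \qed
\end{proof}

Let us make this explicit. Suppose that $X$ is a generator or $\lim D$, that $A$
is a generator or $\colim E$, and that they are not both generators. Call the
sets $\hom(D_i,A)$ and $\hom(X,E_j)$ the \emph{corners}; a generator contributes
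no corners. Then $\hom(X,A)$ is the disjoint union of the corners, divided by
the equivalence relation generated by the \emph{elementary pairs}
\begin{equation}
\label{eq:pairs}
\begin{aligned}
\pi_i(D_e;h) &\lr \pi_{i'}(h) && \text{for } e : i \to i',\ h : D_{i'} \to A\,,\\
\sigma_j(h) &\lr \sigma_{j'}(h;E_e) && \text{for } e : j \to j',\ h : X \to E_j\,,\\
\pi_i(\sigma_j(h)) &\lr \sigma_j(\pi_i(h)) && \text{for } h : D_i \to E_j\,.
\end{aligned}
\end{equation}
For a binary product and a binary sum only the third kind occurs, and we recover
the diagram of cardinals of \cite{CS09}.

An arrow into a limit is a tuple, and an arrow out of a colimit is a cotuple. By
induction on $|X|+|A|$, it follows that \emph{every arrow between the objects
denoted by two object terms is denoted by a cut-free term}.

\section{Softness at a generator: registers}
\label{sec:registers}

Zigzags are undirected, so we reduce from undirected problems. We use an
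observation of Post \cite{post}. If a machine is deterministic and the
configuration $\omega$ has no successor, then the property of reaching $\omega$
is preserved by steps in both directions. Hence a configuration is connected to
$\omega$ if and only if it reaches $\omega$. This gives three standard facts.
\begin{description}
\item[(M)] For some deterministic two-counter machine, it is
  $\Sigma^0_1$-complete to decide whether two configurations are connected
  \cite{minsky}.
\item[(T)] Some finite Thue system has a $\Sigma^0_1$-complete word problem
  \cite{post}.
\item[(L)] Some finite length-preserving Thue system has a \PSPACE-complete word
  problem. One takes the steps of a deterministic linear-space machine for a
  \PSPACE-complete language, which erases its tape before accepting; compare
  \cite{LP}.
\end{description}

In this section $z$ is a generator or the terminal object, and $P=\hom(z,-)$. By
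Theorem \ref{thm:joyal}, with $D$ empty if $z=1$, the functor $P$ preserves all
finite limits and colimits. We describe arrows between products by their effect
on elements.

\begin{lemma}
\label{lem:registers}
Suppose given terms $g_r,h_r : z\times Y_r \to K$, for finitely many $r$, and
two unequal terms $\gamma_0,\gamma_1 : z \to C$. Let $\approx$ be the
equivalence relation on $P(K)$ generated by $g_r(\id,y) \approx h_r(\id,y)$ for
$y \in P(Y_r)$. Using only products and coequalizers, or only products and
pushouts, one can build in polynomial time a term $q : z\times K \to B$ such
that
$$q(\id,k)=q(\id,k') \quad\text{if and only if}\quad k \approx k'\,.$$
\end{lemma}
\begin{proof}
With coequalizers, we successively coequalize the pairs
$(t,y)\mapsto(t,g_r(t,y))$ and $(t,y)\mapsto(t,h_r(t,y))$ into $z\times K$. The
first coordinate never changes, and when it is $\id$ the identifications are
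those of $\approx$.

With pushouts, first add to the list the trivial pair, where $Y_r=K$ and both
arrows are the projection. Pushing out $f : U\times V \to B$ along the
projection $U\times V \to U$ divides $P(B)$ by the pairs $f(u,v) \lr f(u,v')$.
Starting from $z\times K\times K\times C$, we do this successively for the
arrows
\begin{align*}
((t,k),k') &\mapsto (t,k,k',t;\gamma_0)\,, \qquad
((t,k'),k) \mapsto (t,k,k',t;\gamma_1)\,,\\
((t,y),b) &\mapsto (t,g_r(t,y),h_r(t,y),b)\,.
\end{align*}
Let $q(t,k)$ be the image of $(t,k,k,t;\gamma_0)$. Again $t$ never changes, so
take $t=\id$. A triple $(k,k',b)$ then has three kinds of moves. If
$b=\gamma_0$, then $k'$ can be changed at will. If $b=\gamma_1$, then $k$ can be
changed at will. If $(k,k')=(g_r(\id,y),h_r(\id,y))$, then $b$ can be changed at
will.

For an $\approx$-class $\kappa$, consider the triples such that $b=\gamma_0$ and
$k\in\kappa$, or $b=\gamma_1$ and $k'\in\kappa$, or both $k,k'\in\kappa$. This
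set is closed under the moves. So $q(\id,k)=q(\id,k')$ implies $k\approx k'$.
Conversely, a generating pair $(k,k')$ gives the zigzag
$$(k,k,\gamma_0) \lr (k,k',\gamma_0) \lr (k,k',\gamma_1) \lr (k',k',\gamma_1)
\lr (k',k',\gamma_0)\,.$$
In both constructions each stage contains the previous one only once, so the
size is polynomial. \qed
\end{proof}

The second construction is in the spirit of constraint logic \cite{HD}: a
register is free to change as long as the others hold suitable values.

\begin{proposition}
\label{prop:products}
The word problem is
\begin{enumerate}
\item $\Sigma^0_1$-hard for $\{\times,\coeq\}$ and for $\{\times,\po\}$, over
  every graph with a cycle;
\item \PSPACE-hard for these two doctrines over the graph
  $z \rightrightarrows c$;
\item \PSPACE-hard for $\{1,\times,+,\coeq\}$ over every graph;
\item \PSPACE-hard for $\{\pb,\po\}$ over the graph $w \to z$.
\end{enumerate}
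\end{proposition}
\begin{proof}
1. Let $\lambda$ be a nonempty path from $x$ to $x$. Take $z=C=x$,
$\gamma_0=\id$, $\gamma_1=\lambda$ and $K=x\times x\times x$. Number the states
of the machine in (M). Represent state $s$ with counters $m,m'$ by
$(\lambda^s,\lambda^m,\lambda^{m'})$. For the first counter, an increment, a
decrement and a successful zero test, leading from state $s$ to state $s'$, are
given by the following pairs $g_r \lr h_r$:
\begin{align*}
(t\lambda^s,u,v) &\lr (t\lambda^{s'},u\lambda,v)\,, &
(t\lambda^s,u\lambda,v) &\lr (t\lambda^{s'},u,v)\,,\\
(t\lambda^s,t,v) &\lr (t\lambda^{s'},t,v)\,.
\end{align*}
Here $t$ is the $z$-coordinate, and the other variables range over $Y_r$. The
second counter is treated likewise. If a path $u\lambda$ equals $\lambda^m$,
then $m\geq 1$ and $u=\lambda^{m-1}$. So, for $t=\id$, the neighbours of a
configuration are exactly its successor and its predecessors. Lemma
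\ref{lem:registers} now reduces (M) to the word problem.

2. Here $P(z)$ is a singleton and $P(c)=\{\gamma_0,\gamma_1\}$. Take $C=c$, and
code the letters of the system in (L) by blocks of $d$ bits. A word of length
$N$ is then an element of $P(K)$, where $K=c^{dN}$. We may assume that $N$
exceeds the lengths of the relations. For each relation and each position, let
$Y_r$ be the product of the remaining factors. Let $g_r$ and $h_r$ insert the
two sides of the relation at that position. On coded words, $\approx$ is the
Thue congruence, and Lemma \ref{lem:registers} applies.

3. Use the same construction with $z=1$ and $c=1+1$.

4. Use the construction with pushouts, taking for $c$ the pushout of $w \to z$
with itself. As $P(w)$ is empty, $P(c)$ has two elements. The codiagonal
$c \to z$ is a retraction of both injections $\gamma_0,\gamma_1$. All the
products in the construction are products of copies of $z$ and $c$, and the
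arrows between them are made from projections, tuples and the $\gamma_i$. So we
can replace these products by pullbacks over $z$, at polynomial cost. Since
$P(z)$ is a singleton, the computation under $P$ is unchanged. \qed
\end{proof}

\section{Bouncing without bound}
\label{sec:bouncing}

The registers of the last section are held side by side in a product. With only
equalizers and coequalizers we must store everything in one word, and use both
sides of the homset.

By the \emph{joint equalizer} of finitely many pairs $x \rightrightarrows Y_r$
we mean the limit of the diagram they form, and dually for joint coequalizers.
We write $\iota$ for the inclusion of an equalizer and $q$ for the projection
onto a coequalizer. Softness has the following concrete meaning for these
objects.

\begin{lemma}
\label{lem:twoends}
Suppose given finitely many pairs of paths $\alpha_r,\alpha'_r : x \to p_r$ with
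arrows $q_r : p_r \to Y_r$, and finitely many pairs of paths
$\beta_s,\beta'_s : p'_s \to a$ with arrows $\iota_s : B_s \to p'_s$. Let $X$ be
the joint equalizer of the pairs $(\alpha_r;q_r,\ \alpha'_r;q_r)$. Let $A$ be
the joint coequalizer of the pairs $(\iota_s;\beta_s,\ \iota_s;\beta'_s)$. Then
$m \mapsto \iota;m;q$ identifies $\hom(X,A)$ with the set of paths from $x$ to
$a$, divided by
\begin{description}
\item[left moves] $\alpha_r u \lr \alpha'_r u$, for the paths $u : p_r \to a$
  such that $u;q$ factors through $q_r$;
\item[right moves] $u\beta_s \lr u\beta'_s$, for the paths $u : x \to p'_s$ such
  that $\iota;u$ factors through $\iota_s$.
\end{description}
\end{lemma}
\begin{proof}
Write $X=\lim D$ and $A=\colim E$. By Theorem \ref{thm:joyal}(2), every arrow
from a generator to $A$ has the form $u;q$ for a path $u$. Moreover $\hom(x,A)$
is the set of paths divided by those right moves in which $u$ itself factors
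through $\iota_s$.

The set $\colim_i\hom(D_i,A)$ is the quotient of $\hom(x,A)$ by the pairs
$(\alpha_r;q_r;h,\ \alpha'_r;q_r;h)$ with $h : Y_r \to A$. Writing $q_r;h$ as
$u;q$, we see that these pairs are exactly the left moves. So this set consists
of the paths divided by all left moves and some right moves. Dually,
$\colim_j\hom(X,E_j)$ consists of the paths divided by all right moves and some
left moves. Finally, $\colim_{i,j}\hom(D_i,E_j)$ is a quotient of $\hom(x,a)$.
The pushout in Theorem \ref{thm:joyal}(3) is therefore the set of paths divided
by both kinds of moves. \qed
\end{proof}

We now make the side conditions of these moves read the opposite end of the
word. Let $H$ be a finite graph. Add vertices $x$ and $a$, finitely many
\emph{opening} edges from $x$ into $H$, and finitely many \emph{closing} edges
from $H$ to $a$. A \emph{word} is a path from $x$ to $a$. There are two kinds of
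\emph{guarded rules}, where $p$ is a vertex of $H$.
\begin{itemize}
\item A left rule consists of paths $\alpha,\alpha' : x \to p$ and a closing
  edge $c$. It allows $\alpha u \lr \alpha' u$ whenever $u$ ends with $c$.
\item A right rule consists of paths $\beta,\beta' : p \to a$ and an opening
  edge $o$. It allows $u\beta \lr u\beta'$ whenever $u$ begins with $o$.
\end{itemize}

\begin{theorem}
\label{thm:guards}
Given finitely many guarded rules, one can build in polynomial time a graph $G$
and objects $X,A$ of $\Lambda(G)$ such that $\hom(X,A)$ is the set of words
divided by the rules, a word $m$ corresponding to $\iota;m;q$. The objects can
be built in the doctrine $\{\eq,\coeq\}$, and also in $\{\eq,\po\}$. If $H$ is
acyclic, so is $G$.
\end{theorem}
\begin{proof}
To obtain $G$, add two more vertices $w,v$. For each vertex $p$ of $H$, add
edges $f_p,g_p : w \to p$ and $f'_p,g'_p : p \to v$. No edge enters $x$ or $w$,
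and none leaves $a$ or $v$.

Below, $e : p \to p'$ ranges over the edges of $H$. For a closing edge
$c : p_c \to a$, let $W_c$ be the joint equalizer, on $w$, of the pairs
$$(f_p e,\ f_{p'})\,,\qquad (g_p e,\ g_{p'})\,,\qquad (f_{p_c}c,\ g_{p_c}c)\,.$$
For an opening edge $o : x \to p_o$, let $V_o$ be the joint coequalizer, on $v$,
of the pairs
$$(e f'_{p'},\ f'_p)\,,\qquad (e g'_{p'},\ g'_p)\,,\qquad
(o f'_{p_o},\ o g'_{p_o})\,.$$
The guards are the following coequalizer and equalizer:
$$
\xymatrix@C+6pt{W_c \ar@<0.25em>[r]^{\iota;f_p}\ar@<-0.25em>[r]_{\iota;g_p}
& p \ar[r] & Y_{p,c}\,,}
\qquad
\xymatrix@C+6pt{B_{p,o} \ar[r] & p \ar@<0.25em>[r]^{f'_p;q}
\ar@<-0.25em>[r]_{g'_p;q} & V_o\,.}
$$
Let $X$ be the joint equalizer of the pairs
$x \rightrightarrows p \to Y_{p,c}$ given by the left rules. Let $A$ be the
joint coequalizer of the pairs $B_{p,o} \to p \rightrightarrows a$ given by the
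right rules. We apply Lemma \ref{lem:twoends} to four homsets in turn.

\emph{The homset $\hom(W_c,V_o)$.} The moves have no side conditions, since the
arrows $q_r$ and $\iota_s$ are identities. The last pair defining $W_c$ gives no
move, as there is no path from $a$ to $v$. Nor does the last pair defining
$V_o$, as there is no path from $w$ to $x$. The other moves preserve whether a
path starts with an $f$ or a $g$, and whether it ends with an $f'$ or a $g'$.
Hence there is no path $u : w \to p$ for which $\iota;u$ factors through
$B_{p,o}$. Likewise there is no path $u : p \to v$ for which $u;q$ factors
through $Y_{p,c}$.

\emph{The homset $\hom(W_c,A)$.} By what we have just shown, there are no right
moves. The left moves preserve the last edge of a path. If that edge is not $c$,
they also preserve whether the path starts with an $f$ or a $g$. If it is $c$,
then for any path $m : p \to p_c$ in $H$ they connect $f_p m c$ to $f_{p_c}c$,
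to $g_{p_c}c$, and to $g_p m c$. Hence, for a path $u : p \to a$, the arrow
$u;q$ factors through $Y_{p,c}$ if and only if $u$ ends with $c$.

\emph{The homset $\hom(X,V_o)$.} Dually, for a path $u : x \to p$, the arrow
$\iota;u$ factors through $B_{p,o}$ if and only if $u$ begins with $o$.

\emph{The homset $\hom(X,A)$.} By the last two steps, its left and right moves
are exactly those allowed by the guarded rules.

It remains to stay within the doctrines. Joint equalizers and coequalizers are,
up to isomorphism, iterated binary ones. To replace coequalizers by pushouts,
suppose that $f,g : Y \to B_0$ are to be coequalized after an arrow
$q_0 : B_0 \to B$ built at an earlier stage. Let $T$ be the pushout of
$\eq(f,g) \to Y$ with itself. The pair $f,g$ induces $\phi : T \to B_0$, and
there is a codiagonal $\nabla : T \to Y$. A cocone on $\phi;q_0$ and $\nabla$ is
the same as an arrow out of $B$ which coequalizes $f;q_0$ and $g;q_0$. So the
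pushout of these two arrows is the required coequalizer. Its term contains $B$
once, and $Y$ and $B_0$ a bounded number of times. Our joint constructions are
nested only three deep, so all sizes are polynomial. \qed
\end{proof}

Guards allow the two ends to act together. A \emph{two-sided rule} $\tau$ over
$H$ consists of paths $\alpha : i \to p$, $\alpha' : i' \to p$,
$\beta : p' \to j$ and $\beta' : p' \to j'$. It allows
$\alpha u\beta \lr \alpha' u\beta'$ for every path $u : p \to p'$.

\begin{lemma}
\label{lem:handshake}
Equivalence of paths under finitely many two-sided rules reduces, in polynomial
time, to equivalence of words under guarded rules over the same $H$. The guarded
rules depend only on the two-sided rules.
\end{lemma}
\begin{proof}
Take an opening edge $o_i$ and a closing edge $c_i$ at each vertex $i$. For each
rule $\tau$, take further edges $o_\tau : x \to p$ and $c_\tau : p' \to a$.
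Introduce four guarded rules for $\tau$, one for each step of the handshake
$$
o_i\alpha\,u\,\beta c_j \ \lr\ o_\tau\,u\,\beta c_j \ \lr\ o_\tau\,u\,c_\tau
\ \lr\ o_{i'}\alpha'\,u\,c_\tau \ \lr\ o_{i'}\alpha'\,u\,\beta'c_{j'}\,.
$$
Each step rewrites one end, and is guarded by the edge displayed at the other
end. A path $m : i \to j$ is represented by the \emph{plain} word $o_i m c_j$.
Equivalent paths clearly give equivalent words.

A word which is not plain has an end edge indexed by some rule $\tau$, and only
the steps for $\tau$ can apply to it. Its two end edges determine its position
in the handshake. It thus has at most two neighbours, one on each side.
Therefore a sequence of moves without repetitions, from one plain word to
another, is a succession of complete handshakes. Each of these is an application
of a two-sided rule. \qed
\end{proof}

The last step uses the familiar device, also going back to Post, of rotating a
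word so that all rewriting happens at its ends.

\begin{proposition}
\label{prop:guards}
For each of $\{\eq,\coeq\}$ and $\{\eq,\po\}$, the word problem is
$\Sigma^0_1$-hard in a fixed homset over a fixed graph, and is \PSPACE-hard over
acyclic graphs.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:guards} and Lemma \ref{lem:handshake}, it suffices to encode
(T) and (L) by two-sided rules.

For (T), let $H$ have one vertex, with a loop for each letter and a further loop
$\#$. Take the rules $\sigma u \lr u\sigma$ for each loop $\sigma$, and
$lu \lr ru$ for each relation $(l,r)$. Let the path $y'\#y$ represent the string
$yy'$. Rotations do not change the string represented. The other rules perform
Thue steps on it, and every Thue step can be performed after a rotation. So
$m\#$ and $m'\#$ are equivalent if and only if $m$ and $m'$ are congruent.

For (L), with strings of length $N$, let $H$ have vertices $0,\dots,2N$ and an
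edge $k \to k+1$ for each letter and each $k<2N$. Write $y^{[k]}$ for the path
which starts at $k$ and spells $y$. Take the rules
\begin{align*}
\sigma^{[k]}u &\lr u\,\sigma^{[k+N]} && \text{for each letter $\sigma$ and } k<N\,,\\
l^{[k]}u &\lr r^{[k]}u && \text{for each relation $(l,r)$ and } k+|l|\leq N\,,
\end{align*}
where $u$ ends at the vertex $k+N$. If $yy'$ has length $N$ and $y$ has length
$k$, let $(y'y)^{[k]}$ represent $yy'$. As before, $m^{[0]}$ and $m'^{[0]}$ are
equivalent if and only if $m$ and $m'$ are congruent. \qed
\end{proof}

In the first of these homsets, each word has finitely many neighbours, and they
can be computed. So there is no computable bound on the number of moves needed
to join two equal words. This should be compared with the bound of two on
bouncing in \cite{CS09}.

\section{The decision procedure}
\label{sec:dp}

\noindent\textbf{The procedure.}~
By Proposition \ref{prop:cut}, we may assume that all terms are cut-free,
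including those on the edges of diagrams. Any composite formed below is at once
made cut-free. We test well-formedness and equality by mutual recursion.

To test whether a cut-free term $X \to A$ is well formed, we test its immediate
subterms and then its side conditions. To test whether two well-formed terms
$s,t : X \to A$ are equal, we use the first of the following cases that applies.
\begin{enumerate}
\item If $A$ is a limit, compare the composites of $s$ and $t$ with each
  projection.
\item If $X$ is a colimit, compare their composites with each injection.
\item If $X$ and $A$ are generators, compare the two paths.
\item Otherwise, test whether $s$ and $t$ are connected in the graph
  $\Gamma(X,A)$.
\end{enumerate}
The vertices of $\Gamma(X,A)$ are the well-formed cut-free terms $X \to A$. Each
has the form $\pi_i(h)$ or $\sigma_j(h)$. There are two kinds of edges. The
first joins $\pi_i(h)$ to $\pi_i(h')$, and $\sigma_j(h)$ to $\sigma_j(h')$,
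whenever $h=h'$. The second joins the two sides of an elementary pair
\eqref{eq:pairs}, for a well-formed cut-free witness $h$.

Every edge joins equal terms. Conversely, equal terms are joined by a zigzag of
elementary pairs, and by Section \ref{sec:softness} its witnesses can be chosen
cut-free. Edges of the first kind then link each pair to the next. So the
procedure is correct. Every equality test which it calls concerns subtrees
$X',A'$ with $|X'|+|A'|<|X|+|A|$.

\smallskip
\noindent\textbf{Complexity.}~
The graph $\Gamma(X,A)$ may be infinite, because of the paths inside the terms.
Everything depends on whether their lengths can be bounded.

\begin{proposition}
\label{prop:upper}
The word problem is recursively enumerable. It is in \PSPACE{} over acyclic
graphs, and in \PSPACE{} for $\{\pb,\po\}$ over all finite graphs.
\end{proposition}
\begin{proof}
A test succeeds when finitely many terms exist which pass finitely many tests of
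lower rank. This gives the first statement.

Let $n$ be the length of the input, including the graph. Suppose that we can
restrict all searches to terms whose paths have length polynomial in $n$. By
Proposition \ref{prop:cut} these terms have polynomial size. Adjacency in
$\Gamma(X,A)$ is then tested by enumerating the witnesses, and connectivity by
Savitch's method \cite{savitch}. Both take polynomial space apart from the
recursive calls. The recursion has depth $O(n)$, so the total space is
polynomial. This settles the acyclic case, where paths have length less than
$n$.

For $\{\pb,\po\}$, regard the group $\mathbb Z$ as a category with one object.
Like any groupoid, it has pullbacks and pushouts. Interpret each edge of $G$ as
$1$. By Lemma \ref{lem:conservative}, each well-formed term $t$ has a value
$d(t)\in\mathbb Z$, and equal terms have the same value. For a leaf $\xi$ of the
skeleton of $X$, let $\hgt_X(\xi)\in\mathbb Z$ be the composite, along the branch
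from the root to $\xi$, of the projections and the inverses of the injections.

Each path $u$ in a cut-free term $t : X \to A$ leads from a leaf $\xi$ of $X$ to
a leaf $\zeta$ of $A$. An induction on $t$ gives
\begin{equation}
\label{eq:height}
|u| = d(t)+\hgt_A(\zeta)-\hgt_X(\xi)\,.
\end{equation}
Every cut-free term contains a path, since neither shape is empty. If $X$ is
$\lim D$ or $\colim D$, apply \eqref{eq:height} to an edge $D_e$. It shows that
a path of $D_e$ from $\xi$ to $\xi'$ has length $\hgt_X(\xi')-\hgt_X(\xi)$. This
length is at most $n$, and the shape of $D$ is connected with two edges. By
induction, the heights of any two leaves of $X$ differ by at most
$2n|X|\leq 2n^2$.

Now suppose that the paths of $s$ have length at most $\ell$. By
\eqref{eq:height}, those of any cut-free term equal to $s$ have length at most
$\ell+4n^2$. We may restrict the search in $\Gamma(X,A)$ to such terms. We may
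restrict the witnesses too, since each witness is a subterm of one side of its
pair. Composing with an edge of a diagram adds at most $n$ to the length of a
path. So the bound grows by $O(n^2)$ at each level of the recursion, and it
remains $O(n^3)$ throughout. \qed
\end{proof}

\noindent\textbf{The classification.}~
We can now assemble the two main theorems.

\begin{proof}[of Theorem \ref{thm:graphs}]
The upper bounds are in Proposition \ref{prop:upper}. The lower bounds are parts
3 and 1 of Proposition \ref{prop:products}. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:doctrines}]
Consider first $\{1,\times,0,+\}$. Equality of cut-free terms in the free
category with finite sums and products on a category $\mathbb A$ is decidable in
polynomial time, given equality tests in $\mathbb A$ \cite{CS09,heijltjes}. With
Proposition \ref{prop:cut} and Lemma \ref{lem:conservative}, this settles that
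doctrine.

Next consider $\{1,\times,\eq,\pb,0\}$. Call the generators and $0$
\emph{basic}. They span a full subcategory $\mathbb B$, which by Theorem
\ref{thm:joyal} is the free category on $G$ with an initial object adjoined.
Case 1 of the procedure reduces an equality test to at most $|A|$ tests with
basic codomain. On $\mathbb B$ we have
$\hom(\lim D,-)=\colim_i\hom(D_i,-)$; for the codomain $0$, this is softness
with $E$ empty.

By induction, the functor $\hom(X,-) : \mathbb B \to \Set$ has a presentation
with one generator for each basic leaf of $X$. It has one relation for each edge
$D_e : D_i \to D_{i'}$ of a diagram in the skeleton of $X$ and each basic leaf
of $D_{i'}$. This relation is read off the cut-free form of $D_e$ followed by
the projection to that leaf. Regard the edges of $G$ as unary function symbols,
and the generators of the presentation as constants. For each leaf $0$, use
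instead a constant $?_b$ for each basic $b$, with an equation $e(?_b)={?_{b'}}$
for each edge $e : b \to b'$ of $G$. We obtain a word problem for polynomially
many ground equations, which is decidable in polynomial time \cite{kozen}. The
third doctrine of case 1 is dual.

Case 2 follows from Propositions \ref{prop:products}(4) and \ref{prop:upper}.

Finally, let $\Phi$ fall under neither case. Then it contains one of
$\times,\eq,\pb$ and one of $+,\coeq,\po$. Of the nine such pairs, all except
$\{\times,+\}$ and $\{\pb,\po\}$ are covered by Propositions
\ref{prop:products} and \ref{prop:guards} or their duals. Each of these seven is
$\Sigma^0_1$-hard over a fixed graph and \PSPACE-hard over acyclic graphs. If
$\Phi$ contains none of the seven, then apart from $0$ and $1$ it is exactly
$\{\times,+\}$ or $\{\pb,\po\}$. The first possibility belongs to case 1. In the
second, $\Phi$ must also contain $1$ or $0$, say $1$. Then products are
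pullbacks over $1$, and the lower bounds for $\{\times,\po\}$ apply. Proposition
\ref{prop:upper} supplies the upper bounds. \qed
\end{proof}

In a lattice, Whitman's algorithm decides whether there is an arrow $X \to A$ at
all, and hence whether $X$ and $A$ are isomorphic. These two questions have the
same complexity as equality over acyclic graphs, and they too can be
undecidable.

\begin{corollary}
Deciding whether there is an arrow $X \to A$ in $\Lambda(G)$, and deciding
whether $X \cong A$, are \PSPACE-complete over each finite acyclic graph $G$.
Both are undecidable over the graph with one edge $e : z \to x$ and one loop
$\lambda : x \to x$.
\end{corollary}
\begin{proof}
For the upper bounds, enumerate the cut-free terms and use Proposition
\ref{prop:upper}. For the lower bounds, suppose that $\hom(z,z)$ is a singleton
and $s,t : z \to B$. Then $s=t$ holds if and only if there is an arrow
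$z \to \eq(s,t)$, and also if and only if $z \cong \eq(s,t)$. Apply this to
Proposition \ref{prop:products}(3), where $z=1$. For the last statement, apply
it to the proof of Proposition \ref{prop:products}(1), with source $z$, with
$t$ replaced by $te$ in the pairs, and with the number $m$ represented by
$e\lambda^m$. \qed
\end{proof}

\end{document}
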